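\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}
\newtheorem{step}{Step}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cV}{\mathcal V}
\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\bP}{\mathbb P}
\DeclareMathOperator{\rank}{rank}

\title[Non-K\"ahler threefolds]{Torsion-freeness and vanishing theorems for non-K\"ahler threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
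We prove that Koll\'ar's torsion-freeness, in the logarithmic form due to Fujino, holds for every proper morphism from a complex manifold of dimension three. No projectivity or K\"ahler condition is imposed. Koll\'ar's vanishing theorem holds in the same generality, except for fibrations in K3 surfaces or tori. The main new ingredient is that logarithmic Hodge numbers are constant in every semistable degeneration of compact complex surfaces. Torsion-freeness fails for fourfolds and for reducible threefolds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fujino \cite{F} established a strict support condition and a vanishing theorem for projective morphisms of complex analytic spaces. His proof rests on polarized Hodge theory, and the polarization comes from the morphism. A general proper morphism has no polarization. Even a family of K\"ahler surfaces can degenerate to a fiber containing Hopf surfaces. In this paper we determine what remains true in dimension three when projectivity is dropped and nothing is put in its place.

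\begin{thm}[Main theorem]\label{main}
Let $X$ be a connected complex manifold with $\dim X\le 3$, and let $\Delta$ be a boundary $\bR$-divisor on $X$ with simple normal crossing support. Let $f\colon X\to Y$ be any proper morphism to a complex analytic space. Suppose that $\cL$ is a line bundle for which $\cL-(\omega_X+\Delta)$ is $f$-semiample. Then, for all $q$, each associated subvariety of $R^qf_*\cL$ is the image of a stratum of $(X,\Delta)$.

In particular, $R^qf_*\omega_X$ is torsion-free on $f(X)$.
\end{thm}

\begin{thm}[Vanishing theorem]\label{van}
Let $f\colon X\to Y$ be a proper morphism from a connected complex manifold with $\dim X\le3$. If $\dim X=3$ and $\dim f(X)=1$, assume that the components of the general fiber are not bimeromorphic to K3 surfaces or to complex tori. Let $\pi\colon Y\to Z$ be projective and let $\mathcal A$ be a $\pi$-ample line bundle. Then
\[
R^p\pi_*(\mathcal A\otimes R^qf_*\omega_X)=0\qquad(p>0,\ q\ge0).
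\]
\end{thm}

Both results depend on the following theorem, which removes the K\"ahler hypothesis from Steenbrink's degeneration theorem for surfaces. Semistable families are defined in Definition \ref{ss}.

\begin{thm}[Logarithmic Hodge numbers]\label{hodge}
Let $f\colon X\to\bD$ be a semistable family of compact complex surfaces over a disc. Then the numbers
\[
h^q\bigl(X_t,\Omega^p_{X/\bD}(\log X_0)|_{X_t}\bigr)
\]
do not depend on $t\in\bD$. The logarithmic Hodge to de Rham spectral sequence of $X_0$ degenerates at $E_1$.
\end{thm}

Theorem \ref{main} also controls fibers that are not reduced.

\begin{cor}\label{flat}
Let $f\colon X\to C$ be a proper surjective morphism from a connected complex manifold of dimension three to a smooth curve. Then $h^q(X_t,\cO_{X_t})$ is the same for all scheme-theoretic fibers $X_t$, and every $R^qf_*\cO_X$ is locally free.
\end{cor}

\begin{rem}
(i) The exception in Theorem \ref{van} is necessary. Theorem \ref{main} is false in dimension four, and, unlike its projective counterpart, it is false for reducible simple normal crossing threefolds. See Section \ref{examples}.

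(ii) Apart from Proposition \ref{low}, our results are confined to dimension three. We do not decide whether torsion-freeness holds for every degeneration over a disc whose smooth fibers are projective of dimension at least three.
\end{rem}

In the proof of Theorem \ref{hodge}, two elementary tools replace the limit mixed Hodge structure. Logarithmic $2$-forms on $X_0$ produce a positive definite subspace of $H^2(X_t,\bR)$. Logarithmic $1$-forms are counted by a maximum principle on the dual complex of $X_0$. Each count bounds twice a Hodge number with an error of at most one, so parity removes the error.

The following earlier results are the closest to ours.

\begin{say}[Projective and K\"ahler morphisms]
Torsion-freeness and vanishing for projective varieties are due to Koll\'ar \cite{Ko}. The K\"ahler case was treated by Saito \cite{Sa} and Takegoshi \cite{T}, and analytic simple normal crossing pairs by Fujino \cite{F} and Fujino--Fujisawa \cite{FF}. For local freeness of $R^qf_*\cO_X$ in the algebraic category, see Koll\'ar--Kov\'acs \cite{KK}.
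\end{say}

\begin{say}[Degenerations of surfaces]
Theorem \ref{hodge} is due to Kodaira \cite{Kod} for smooth families and to Steenbrink \cite{St} for projective ones. Our use of the signature follows Kodaira's. Topological comparisons between special and general fibers go back to Persson \cite{P}. Nishiguchi \cite{Ni} constructed degenerations of K3 surfaces with non-K\"ahler components.
\end{say}

\begin{say}[Non-K\"ahler fibrations]
Non-K\"ahler elliptic fibrations were studied by Nakayama \cite{N}, and Section \ref{curves} uses only known methods. For threefolds fibered over a curve, Viaclovsky \cite{V} recently proved local freeness of $R^1f_*\cO_X$. He also treated all degrees when $X$ is diffeomorphic to $S^6$ and the general fiber is a torus. Corollary \ref{flat} needs neither hypothesis.
\end{say}

Section \ref{prelim} states the results that we quote and proves a covering lemma. Section \ref{semistable} is the core of the paper: it contains Theorem \ref{hodge} and a version with boundary. Section \ref{curves} deals with fibrations in curves. Theorems \ref{main} and \ref{van} are proved in Sections \ref{pfmain} and \ref{pfvan}, and the counterexamples are in Section \ref{examples}.

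Analytic spaces are Hausdorff with countable topology. Our assertions are local on the base, which we shrink to relatively compact open subsets without comment. We then treat the connected components of $X$ separately.

\section{Preliminaries}\label{prelim}

We use the terminology of \cite{F}. A boundary has finitely many components and coefficients in $[0,1]$. For smooth connected $X$, the \emph{strata} of $(X,\Delta)$ are $X$ and the irreducible components of the intersections of components of $\lfloor\Delta\rfloor$. An element of $\operatorname{Pic}(X)\otimes\bR$ is \emph{$f$-semiample} if it is a positive combination of $f$-semiample line bundles. The \emph{associated subvarieties} of a coherent sheaf are those whose local branches correspond to the associated primes of its stalks.

\begin{thm}[{\cite[Theorem 1.1]{F}}]\label{fujino}
Let $(X,\Delta)$ be an analytic simple normal crossing pair, possibly reducible, with $\Delta$ a boundary. Let $f\colon X\to Y$ be projective and let $\cL$ be a line bundle.
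\begin{itemize}
\item[(i)] When $\cL-(\omega_X+\Delta)$ is $f$-semiample, the associated subvarieties of $R^qf_*\cL$ are images of strata.
\item[(ii)] When $\pi\colon Y\to Z$ is projective and $\cL-(\omega_X+\Delta)\sim_\bR f^*\mathcal A$ with $\mathcal A$ $\pi$-ample, $R^p\pi_*R^qf_*\cL=0$ for $p>0$.
\end{itemize}
\end{thm}

\begin{say}[Modifications]\label{chow}
We use resolution of singularities, Hironaka's flattening theorem and Chow lemma \cite{H}, and the equality $\mathbf R\mu_*\omega_{X'}=\omega_X$ for a modification $\mu\colon X'\to X$ of manifolds.

Call $f$ \emph{Moishezon} if $f\circ\mu$ is projective for some such $\mu$. By the Chow lemma, this holds over relatively compact open sets whenever some line bundle on $X$ is very ample on the general fiber.

A proper morphism $g$ whose fibers all have dimension at most one is projective locally on the base. Indeed $R^2g_*\cO=0$, so the exponential sequence gives a line bundle near a given fiber with positive degree on each of its curves.
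\end{say}

\begin{say}[Compact surfaces]\label{surf}
Let $S$ be a smooth connected compact complex surface. The following facts are in \cite[Chapter IV, \S2]{BHPV}.
\begin{itemize}
\item[(a)] The Hodge to de Rham spectral sequence of $S$ degenerates at $E_1$, and $H^2(S,\bC)$ has a Hodge decomposition.
\item[(b)] The subspace $H^{1,0}\oplus\overline{H^{1,0}}$ of $H^1(S,\bC)$ has codimension $0$ if $b_1$ is even and $1$ if $b_1$ is odd.
\item[(c)] The positive index $b^+$ of the intersection form is $2p_g+1$ if $b_1$ is even and $2p_g$ if $b_1$ is odd.
\end{itemize}
If $b_1$ is odd, then $H^{1,1}_\bR$ is negative definite by (c). For a holomorphic $1$-form $\alpha$, the class of $i\alpha\wedge\bar\alpha$ has square zero, so it vanishes. Thus in this case $\alpha$ restricts to zero on every compact curve in $S$.
\end{say}

\begin{defn}\label{ss}
A \emph{semistable family} is a proper surjection $f\colon X\to\bD$ with connected fibers from a manifold to a disc with coordinate $t$, such that $f$ is smooth over $t\ne0$ and $X_0$ is a reduced simple normal crossing divisor. We write
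\[
\Omega^p=\Omega^p_{X/\bD}(\log X_0),\qquad
\Omega^p_t=\Omega^p|_{X_t},\qquad
\cH^k=R^kf_*\Omega^\bullet .
\]
The sheaves $\Omega^p$ are locally free, and the top one is $\omega_{X/\bD}$.
\end{defn}

\begin{say}[Nearby cycles]\label{nearby}
For a semistable family, $\Omega_0^\bullet$ is quasi-isomorphic to the nearby cycle complex $R\psi\bC$. On the smooth locus of $X_0$ this is the usual identification of both complexes with $\bC$. The sheaf $\cH^k$ is locally free, with fibers $\cH^k(t)=\mathbb H^k(X_t,\Omega^\bullet_t)$. Its Gauss--Manin connection has nilpotent residue, so it is Deligne's canonical extension.

See \cite[\S2]{St}. These facts follow from a local computation on $X$ and Grauert's theorems, and they require no polarization.
\end{say}

\begin{say}[Polarized variations]\label{vhs}
Consider a polarized variation of Hodge structure on a punctured curve with unipotent local monodromy. Its Hodge bundles extend to subbundles of the canonical extension \cite{Sch}. If the completed curve is compact, the smallest of these subbundles is nef (see \cite{FFS}).
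\end{say}

The next lemma is the usual covering trick, in a form that also applies to modifications and to base changes.

\begin{lem}\label{cover}
Let $\Delta$ be a boundary $\bQ$-divisor with simple normal crossing support on a connected manifold $X$. Let $\cL=\omega_X\otimes\mathcal N$, and let $s$ be a section of $\mathcal N^{\otimes m}$ with divisor $m\Delta$. Let $\mu\colon X'\to X$ be a proper generically finite surjection from a connected manifold such that $\mu^*s$ is the $m$-th power of a section of $\mu^*\mathcal N$. Write
\[
\mu^*\Delta-R=D'-E,
\]
where $R$ is the ramification divisor and $D',E$ are effective without common components. Assume that $D'+E$ has simple normal crossing support. Then:
\begin{itemize}
\item[(i)] $D'$ is reduced, and $\mu$ maps each stratum of $(X',D')$ onto a stratum of $(X,\Delta)$;
\item[(ii)] $\cL$ is a direct summand of $\mathbf R\mu_*\omega_{X'}(D')$.
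\end{itemize}
\end{lem}

\begin{proof}
The divisor $D'-E$ is integral. The sub-pair $(X',D'-E)$ is the crepant pull-back of $(X,\Delta)$, so it is log canonical \cite[Proposition 5.20]{KM}. Hence $D'$ is reduced.

Let $W'\ne X'$ be a stratum of $(X',D')$. It is a log canonical center of $(X',D'-E)$. Suppose that $W=\mu(W')$ is not a stratum. Near a general point of $W$, choose a hypersurface $H\supset W$ containing no stratum. Then $(X,\Delta+\varepsilon H)$ is log canonical there for small $\varepsilon>0$, whereas its crepant pull-back is not log canonical along $W'$. This contradiction proves (i).

Pull-back and trace give morphisms
\[
\cL\to\mathbf R\mu_*\mu^*\cL\to\mathbf R\mu_*(\omega_{X'}\otimes\mu^*\mathcal N)\to\cL
\]
whose composite is multiplication by $\deg\mu$. The root of $\mu^*s$ identifies the middle arrow with the one induced by $\omega_{X'}(D'-E)\subset\omega_{X'}(\mu^*\Delta)$. This inclusion factors through $\omega_{X'}(D')$, because $D'\le\mu^*\Delta$. This proves (ii).
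\end{proof}

\begin{say}[Semistable reduction]\label{ssr}
Let $X\to\bD$ be a proper surjection from a manifold with connected fibers, and let $D$ be a simple normal crossing divisor. After shrinking $\bD$, there are a base change $t\mapsto t^n$ and a modification of the central fiber which give a semistable family $X'$, such that $X'_0$ and the preimage of $D$ together have simple normal crossings. See \cite{KKMS} and \cite[Theorem 7.17]{KM}. The construction consists of embedded resolution, extraction of a root of $t$, and toroidal subdivision, so it applies to proper analytic morphisms. Over a compact curve it can be carried out at all singular fibers after one finite base change.
\end{say}

\section{Semistable setting}\label{semistable}

Throughout this section, $f\colon X\to\bD$ is a semistable family of surfaces. We write $b_1$, $b^+$, $p_g$ and $h^{1,0}$ for the invariants of a smooth fiber. They are independent of the fiber by \ref{surf}.

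\begin{proof}[Proof of Theorem \ref{hodge}]
We count $2$-forms in Step 1, deduce that $1$-forms are closed in Step 2, and count $1$-forms in Step 3. Duality gives the remaining numbers in Step 4.

\setcounter{step}{0}
\begin{step}[Two-forms]
We show that $h^0(\Omega^2_0)=p_g$.

Let $\mathcal A^{0,q}_X$ be the sheaf of smooth $(0,q)$-forms on $X$. The total complex $\mathcal A^\bullet$ of $\Omega^\bullet\otimes_{\cO_X}\mathcal A^{0,\bullet}_X$ is a fine resolution of $\Omega^\bullet$, with an $\cO_\bD$-linear differential $d$. Since $\bD$ is Stein, its global sections compute $\Gamma(\bD,\cH^k)$. For $t\neq0$, restriction maps $\mathcal A^\bullet$ to the smooth de Rham complex of $X_t$.

Let $u\in H^0(X_0,\Omega^2_0)$. Choose holomorphic lifts $u_i$ of $u$ on the members of an open cover of $X$, and put $v=\sum\rho_iu_i$ for a partition of unity $(\rho_i)$. The differences $u_i-u_j$ are divisible by $t$. Hence
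\[
dv=\bar\partial v=tw,\qquad w\in\Gamma(X,\mathcal A^3).
\]
The form $w$ is closed and its class is killed by $t$. As $\cH^3$ is locally free, $w=d\xi$ for some $\xi\in\Gamma(X,\mathcal A^2)$. Thus
\[
\tilde u=v-t\xi
\]
is closed. We make these choices for a basis of $H^0(\Omega^2_0)$ and extend them linearly. We also fix a norm on this space.

A Hermitian metric on $\Omega^1$ induces metrics on the fibers $X_t$, $t\ne0$. Locally $t=z_1\cdots z_r$ with $r\le3$, and $\Omega^1$ is generated by $dz_i/z_i$ for $i\le r$ and $dz_i$ for $i>r$. Therefore
\[
\operatorname{vol}(X_t)=O(\log^2|t|)\qquad(t\to0).
\]
A fixed section of $\mathcal A^k$ has uniformly bounded norm on these fibers, since $\Omega^1_X\to\Omega^1$ is a morphism of vector bundles.

On $X_t$ the form $v$ has type $(2,0)$. So $v\wedge v=0$, and $v\wedge\bar v$ is a nonnegative volume form. Over compact subsets of the smooth locus of $X_0$, it converges to $u\wedge\bar u$ as $t\to0$. Hence there is $c>0$ such that $\int_{X_t}v\wedge\bar v\ge c\|u\|^2$ for all $u$ and all small $t\ne0$. It follows that
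\[
\int_{X_t}\bigl(\tilde u+\overline{\tilde u}\bigr)^2
\ge\bigl(2c-O(|t|\log^2|t|)\bigr)\|u\|^2 .
\]
For small $t$, the map $u\mapsto[\tilde u+\overline{\tilde u}]$ therefore embeds the real vector space $H^0(\Omega^2_0)$ as a positive definite subspace of $H^2(X_t,\bR)$. By \ref{surf}(c),
\[
2h^0(\Omega^2_0)\le b^+\le2p_g+1 .
\]
So $h^0(\Omega^2_0)\le p_g$, and semicontinuity gives equality.
\end{step}

\begin{step}[One-forms are closed]
We claim that $H^0(\Omega_0^2)\to\cH^2(0)$ is injective. By Step 1 and Grauert's theorem, each $u\in H^0(\Omega^2_0)$ extends to a holomorphic section $v$ of $\Omega^2$. If $u$ maps to zero, then the class of $v$ in $\Gamma(\bD,\cH^2)$ is divisible by $t$. So $v=t\eta+d\zeta$ with $\eta\in\Gamma(X,\mathcal A^2)$ closed, and
\[
c\|u\|^2\le\int_{X_t}v\wedge\bar v=|t|^2\int_{X_t}\eta\wedge\bar\eta=O(|t|^2\log^2|t|).
\]
Thus $u=0$, as claimed.

For $\alpha\in H^0(\Omega^1_0)$, the form $d\alpha$ maps to zero in $\cH^2(0)$. Hence $d\alpha=0$.
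\end{step}

\begin{step}[The maximum principle]
We show that $h^0(\Omega^1_0)=h^{1,0}$.

Let $V_j$ be the components of $X_0$, let $V_j^\circ\subset V_j$ be the complement of the other components, and let $\Gamma$ be the dual complex of $X_0$. Consider the restriction map
\[
\rho\colon\mathbb H^1(X_0,R\psi\bR)\to\bigoplus_jH^1(V_j^\circ,\bR).
\]
Its source has dimension $b_1$. The Mayer--Vietoris spectral sequence and the equality $R^0\psi\bR=\bR$ give inclusions
\[
H^1(\Gamma,\bR)\subset H^1(X_0,\bR)\subset\mathbb H^1(X_0,R\psi\bR),
\]
and $\rho$ kills the first space. So $\rank\rho\le b_1-b_1(\Gamma)$.

By Step 2, each $\alpha\in H^0(\Omega^1_0)$ defines a class in $\mathbb H^1(X_0,R\psi\bC)$. The classes of $\operatorname{Re}\alpha$ on the $V_j^\circ$ therefore form an element of the image of $\rho$. Let $K$ be the real vector space of those $\alpha$ for which $\operatorname{Re}\alpha$ is exact on every $V_j^\circ$. Then
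\begin{equation}\label{count}
2h^0(\Omega^1_0)\le b_1-b_1(\Gamma)+\dim_\bR K .
\end{equation}

We now embed $K$ in $H^1(\Gamma,\bR)$. Let $\alpha\in K$. Its restriction to $V_j$ is a closed $1$-form with logarithmic poles along the double curves. An edge $e$ of $\Gamma$ from $j$ to $k$ corresponds to a component $C$ of $V_j\cap V_k$. Put
\[
r(e)=\operatorname{Res}_C(\alpha|_{V_j}).
\]
This is a constant, and it is real because $\operatorname{Re}\alpha$ has no periods on $V^\circ_j$.

Choose local equations $z_i$ of the $V_i$ with $\prod z_i=t$, and let $a_i$ be the coefficient of $dz_i/z_i$ in a local lift of $\alpha$. The relation $\sum dz_i/z_i=0$ gives $r(e)=(a_k-a_j)|_C$. So $r$ changes sign when $e$ is reversed, and it sums to zero around each triangle of $\Gamma$. That is, $r$ is a real $1$-cocycle.

Suppose that it is a coboundary, say $r(e)=c_k-c_j$. Choose $j$ with $c_j$ minimal, so that all residues of $\alpha|_{V_j}$ are nonnegative. Write $\operatorname{Re}\alpha=d\varphi$ on $V_j^\circ$. Near any point of $V_j$,
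\[
\varphi=\sum_{k}(c_k-c_j)\log|z_k|+(\text{a pluriharmonic function}),
\]
where $k$ runs over the other components through that point. Thus $\varphi$ extends to a plurisubharmonic function on the compact surface $V_j$, and it is constant. Hence $\alpha|_{V_j}=0$, and $c_k=c_j$ for each neighbor $k$ of $j$. Since $\Gamma$ is connected, repeating the argument gives $\alpha=0$.

Consequently $\dim_\bR K\le b_1(\Gamma)$. Now \eqref{count} and \ref{surf}(b) give
\[
2h^0(\Omega_0^1)\le b_1\le2h^{1,0}+1 .
\]
Together with semicontinuity, this yields $h^0(\Omega^1_0)=h^{1,0}$.
\end{step}

\begin{step}[Duality]
Since $h^0(\cO_{X_t})=1$, we now know that $h^0(\Omega^p_t)$ is constant for $p=0,1,2$. Serre duality on the Gorenstein surface $X_t$ gives $h^2(\Omega^p_t)=h^0(\Omega^{2-p}_t)$. The Euler characteristics $\chi(\Omega^p_t)$ are constant by flatness. So $h^1(\Omega^p_t)$ is constant too. Finally, for $t\ne0$,
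\[
\sum_{p+q=k}h^q(\Omega^p_0)=b_k(X_t)=\dim\mathbb H^k(X_0,\Omega^\bullet_0)
\]
by \ref{surf}(a) and \ref{nearby}. This is the degeneration at $E_1$.\qedhere
\end{step}
\end{proof}

Next we allow a horizontal boundary.

\begin{prop}\label{boundary}
Let $D$ be a reduced divisor on $X$ with no component in a fiber, such that $X_0+D$ has simple normal crossings. Then all the sheaves $R^qf_*\omega_X(D)$ are locally free near $0$.
\end{prop}

\begin{proof}
By Serre duality and Grauert's theorem, it suffices to show that the numbers $h^q(X_t,\cO_{X_t}(-D_t))$ are constant near $0$. By Theorem \ref{hodge} we may assume that $D_0\ne\emptyset$.

\setcounter{step}{0}
\begin{step}[Reduction to a rank inequality]
Shrink $\bD$. Each component of $D$ is then a semistable family of curves, and the double locus $T$ of $D$ is a disjoint union of sections. In particular $h^1(\cO_{D_t})$ is constant. Let $r_t$ be the rank of $H^1(\cO_{X_t})\to H^1(\cO_{D_t})$. Then
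\[
h^0(\cO_{X_t}(-D_t))=0,\qquad
h^2(\cO_{X_t}(-D_t))=p_g+h^1(\cO_{D_t})-r_t .
\]
By semicontinuity and the constancy of $\chi$, we only need $r_0\ge r_t$ for $t\ne0$.

Let $N$ be the normalization of $D$, and let $G$ be the dual graph of $D$. Denote by $\cH_N$ the first logarithmic de Rham cohomology sheaf of $N\to\bD$. Define $\cH_D$ as $R^1f_*$ of the total complex of
\[
\Omega^\bullet_{N/\bD}(\log N_0)\to\cO_T,
\]
where the arrow is the difference of the restrictions from the two branches. It is the canonical extension of the unipotent local system $H^1(D_t,\bC)$. For every $t$ we have a commutative diagram with exact rows:
\[
\begin{array}{ccccccc}
0\to&H^1(G,\bC)&\to&\cH_D(t)&\to&\cH_N(t)&\to0\\
&\|&&\downarrow&&\downarrow&\\
0\to&H^1(G,\bC)&\to&H^1(\cO_{D_t})&\to&H^1(\cO_{N_t})&\to0 .
\end{array}
\]
Let $\cV\subset\cH_D$ and $\cV_N\subset\cH_N$ be the images of $\cH^1$. They are subbundles, because the canonical extension is an exact functor. By Theorem \ref{hodge}, $\cH^1(t)\to H^1(\cO_{X_t})$ is surjective. So $r_t$ is the dimension of the image of $\cV(t)$ in $H^1(\cO_{D_t})$.

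Note that, for $t\ne0$, a holomorphic $1$-form on $X_t$ whose pull-back to $N_t$ is zero has no periods on $D_t$.
\end{step}

\begin{step}[Even first Betti number]
Suppose that $b_1$ is even. For $t\ne0$ we have $H^1(X_t,\bC)=H^{1,0}\oplus\overline{H^{1,0}}$. Hence $\cV_N(t)$ is a rational Hodge substructure of $H^1(N_t,\bC)$, and the last observation in Step 1 gives $r_t=\frac12\rank\cV_N$.

The variation $H^1(N_t)$ is polarized, so this subvariation is a direct summand. The projector onto it extends to $\cH_N$ and preserves the subbundle $f_*\omega_{N/\bD}$. The image of $\cV_N(0)$ in $H^1(\cO_{N_0})$ therefore has dimension $\frac12\rank\cV_N$. Thus $r_0\ge r_t$.
\end{step}

\begin{step}[Odd first Betti number]
Suppose that $b_1$ is odd. By \ref{surf}, all holomorphic $1$-forms on $X_t$ vanish on $N_t$. Hence $r_t\le\rank\cV\le1$. We may assume that $\rank\cV=1$, and we must show that $r_0\ne0$.

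If $\cV_N=0$, then $\cV(0)$ is a line in $H^1(G,\bC)$, and the diagram shows that $r_0\ne0$.

Otherwise $\cV_N$ is the canonical extension of a real unipotent local system of rank one. It is generated by a real monodromy invariant class. By the invariant cycle theorem for curves, this class comes from a nonzero $\gamma\in H^1(N_0,\bR)$. For a compact nodal curve $C$, the map $H^1(C,\bR)\to H^1(C,\cO_C)$ is injective, as one sees by comparing both groups with the dual graph and the normalization. So $\gamma$ has nonzero image in $H^1(\cO_{N_0})$, and again $r_0\ne0$.\qedhere
\end{step}
\end{proof}

\section{Fibrations in curves}\label{curves}

In this section the dimension of $X$ is arbitrary.

\begin{lem}\label{elliptic}
Let $g\colon X\to S$ be a proper surjection from a connected manifold to a normal space, with general fiber a curve of genus one. Over a relatively compact open subset of $S$, there are smooth modifications $S'\to S$ and $X'\to X$, with $S'\to S$ projective, and an induced morphism $g'\colon X'\to S'$ with the following properties.
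\begin{itemize}
\item[(i)] $R^jg'_*\omega_{X'}=0$ for $j\ge2$.
\item[(ii)] For $j=0,1$, the sheaf $\cM_j=R^jg'_*\omega_{X'}$ is a line bundle. Moreover $\cM_j\sim_\bQ\omega_{S'}+\Theta_j$ for a boundary $\Theta_j$ with simple normal crossing support and $\lfloor\Theta_j\rfloor=0$.
\end{itemize}
\end{lem}

\begin{proof}
Choose $S'$ so that the main component $X_1$ of $X\times_SS'$ is flat over $S'$ and is smooth over the complement of a simple normal crossing divisor $\Sigma=\sum\Sigma_i$. We may also assume that the $j$-invariant extends to a morphism $J\colon S'\to\bP^1$. Let $X'\to X_1$ be a projective resolution that is an isomorphism over $S'\setminus\Sigma$. By \ref{chow}, $X_1\to S'$ is projective locally on $S'$, and hence so is $g'$.

Koll\'ar's description of higher direct images, in its analytic form (\cite{T}; see also \cite[\S2]{FF}), is local on $S'$. It identifies $R^jg'_*\omega_{X'/S'}$ with the upper canonical extension of the Hodge bundle $F^1$ of $R^{1+j}g'_*\bC|_{S'\setminus\Sigma}$. This gives (i) and $\cM_1\simeq\omega_{S'}$.

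For $j=0$, the discriminant modular form gives Kodaira's formula
\[
(g'_*\omega_{X'/S'})^{\otimes12}\simeq
J^*\cO_{\bP^1}(1)\otimes\cO_{S'}\Bigl(\sum12a_i\Sigma_i\Bigr),\qquad0\le a_i<1,
\]
which depends only on the variation of Hodge structure (see \cite{N}). Take $\Theta_0=\sum a_i\Sigma_i+\frac1{12}J^*(P)$ for a general point $P\in\bP^1$.
\end{proof}

\begin{prop}\label{low}
Let $f\colon X\to Y$ be a proper surjection with connected fibers from a connected manifold to a normal space. Assume that the very general fiber has dimension at most one, or is a surface of positive Kodaira dimension. Then $R^qf_*\omega_X$ is torsion-free and satisfies the conclusion of Theorem \ref{van}.
\end{prop}

\begin{proof}
If $f$ is Moishezon, both assertions follow from Theorem \ref{fujino}.

In general, after modifying $X$, we factor $f$ as
\[
X\xrightarrow{\ g\ }S\xrightarrow{\ h\ }Y,
\]
where $h$ is projective, $S$ is normal, and $g$ has connected general fibers of dimension at most one. In the first case take $S=Y$. In the second, some $f_*\omega_X^{\otimes m}$ has rank at least two, and we take the Stein factorization of the associated map.

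By \ref{chow}, $f$ is Moishezon unless the general fiber of $g$ has genus one. So we may assume that $g$ has the properties in Lemma \ref{elliptic}, and that $\dim S\le\dim Y+1$.

By Theorem \ref{fujino}(i), the sheaves $R^ih_*\cM_j$ are torsion-free. In particular they vanish for $i\ge2$. Put $\cM_j=0$ for $j\ne0,1$. The Leray spectral sequence gives
\[
0\to R^1h_*\cM_{q-1}\to R^qf_*\omega_X\to h_*\cM_q\to0 .
\]
The outer terms are torsion-free. They satisfy the required vanishing by Theorem \ref{fujino}(ii), applied to $\cM_j\otimes h^*\mathcal A$. Both properties pass to the middle term.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pfmain}

\begin{proof}[Proof of Theorem \ref{main}]
We first remove the fractional part of $\Delta$, and then argue according to the relative dimension.

\setcounter{step}{0}
\begin{step}[Reduction to $\omega_X(D)$]
Take $Y$ Stein. Write $\cL-(\omega_X+\Delta)=\sum r_j\mathcal N_j$, with $r_j>0$ and $\mathcal N_j$ $f$-semiample. Choose $k>\max r_j$ such that each $\mathcal N_j^{\otimes k}$ is generated by finitely many sections. Let $A_j$ be the divisor of a general one, and add $\sum(r_j/k)A_j$ to $\Delta$. By Bertini's theorem, this preserves the hypotheses and the strata. So we may assume that $\cL=\omega_X+\Delta$ in $\operatorname{Pic}(X)\otimes\bR$.

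This equation is a rational affine condition on the coefficients of $\Delta$. We may therefore make them rational without changing $\lfloor\Delta\rfloor$. Then $m\Delta$ is the divisor of a section $s$ of $(\cL\otimes\omega_X^{-1})^{\otimes m}$ for some $m$. Apply Lemma \ref{cover} to a log resolution of a component of the cyclic cover defined by $s$. This reduces us to the case where $\Delta=D$ is reduced and $\cL=\omega_X(D)$.

By Stein factorization, we may assume that $Y$ is normal and that $f$ is surjective with connected fibers. The case $\dim Y=0$ is trivial. If $f$ is Moishezon, the assertion follows from Lemma \ref{cover} and Theorem \ref{fujino}(i). This covers relative dimension zero.
\end{step}

\begin{step}[Relative dimension one]
If a component of $D$ dominates $Y$, then $f$ is Moishezon by \ref{chow}. Assume that none does.

Since $\dim X\le3$, the fibers have dimension one outside a discrete subset of $Y$. Away from this subset, $f$ is locally projective and Theorem \ref{fujino}(i) applies. It remains to consider a point $y$ which is not the image of a stratum, and to show that $R^qf_*\omega_X(D)$ has no nonzero section supported at $y$.

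No component of $D$ is mapped to $y$. Hence $D\to Y$ has fibers of dimension at most one near $y$, and is projective there. By Theorem \ref{fujino}(i), $R^qf_*\omega_D$ has no nonzero section supported at $y$.

The sheaves $R^qf_*\omega_X$ are torsion-free by Proposition \ref{low}, whereas the sheaves $R^qf_*\omega_D$ are torsion. So the connecting maps of the residue sequence vanish, and
\[
0\to R^qf_*\omega_X\to R^qf_*\omega_X(D)\to R^qf_*\omega_D\to0
\]
is exact. The assertion follows.
\end{step}

\begin{step}[Relative dimension two]
Now $Y$ is a smooth curve. Let $y$ be a point which is not the image of a stratum, and replace $Y$ by a small disc centered at $y$. Let $\mu\colon X'\to X$ be a semistable reduction as in \ref{ssr}, with family $f'\colon X'\to\bD$ and finite base change $\tau\colon\bD\to Y$.

Apply Lemma \ref{cover} with $m=1$. By part (i), $D'$ has no component in $X'_0$. Proposition \ref{boundary} shows that $R^qf'_*\omega_{X'}(D')$ is locally free near $0$. By part (ii), $R^qf_*\omega_X(D)$ is a direct summand of its direct image under $\tau$. Hence it is locally free at $y$.\qedhere
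\end{step}
\end{proof}

\begin{proof}[Proof of Corollary \ref{flat}]
All the sheaves $R^qf_*\omega_X$ are locally free by Theorem \ref{main}. The adjunction sequence of the Cartier divisor $X_t$ then shows that $h^q(X_t,\omega_{X_t})=\rank R^qf_*\omega_X$ for every $t$. Serre duality and Grauert's theorem give the result.
\end{proof}

\section{Proof of Theorem \ref{van}}\label{pfvan}

\begin{proof}[Proof of Theorem \ref{van}]
By Stein factorization and Proposition \ref{low}, we may assume that $Y$ is a smooth curve and that the very general fiber is a connected surface of Kodaira dimension at most zero. There is nothing to prove if $\pi$ is finite. So $Y$ is compact and $Z$ is a point. By \ref{ssr} and Lemma \ref{cover}, we may assume that $f$ is semistable.

It suffices to show that the vector bundles $R^qf_*\omega_{X/Y}$ are nef. Indeed, Serre duality gives $H^1(Y,\omega_Y\otimes\mathcal A\otimes\mathcal E)=0$ for every nef bundle $\mathcal E$.

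The class of a surface in the Enriques--Kodaira classification is constant in smooth families \cite[Chapter VI]{BHPV}. Up to bimeromorphic equivalence, the smooth fibers are therefore rational, ruled, Enriques, bielliptic or Kodaira surfaces, or surfaces of class VII.

\setcounter{step}{0}
\begin{step}[Degrees zero and two]
We have $R^2f_*\omega_{X/Y}\simeq\cO_Y$. The bundle $f_*\omega_{X/Y}$ is zero except for primary Kodaira surfaces. These have odd $b_1$, so the intersection form polarizes the variation $H^2(X_t)$ by \ref{surf}. By Theorem \ref{hodge}, $f_*\omega_{X/Y}$ is a subbundle of $\cH^2$. Hence it is the extended Hodge bundle, which is nef by \ref{vhs}.
\end{step}

\begin{step}[Degree one]
Put $\mathcal F=f_*\Omega^1$. By Theorem \ref{hodge} and relative duality, $\mathcal F$ is a subbundle of $\cH^1$, and
\[
R^1f_*\omega_{X/Y}\simeq(R^1f_*\cO_X)^\vee\simeq(\cH^1/\mathcal F)^\vee .
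\]
For a smooth fiber, set $W_t=H^{1,0}\oplus\overline{H^{1,0}}$. If $W_t\ne0$, then $X_t$ is bimeromorphic to a ruled, bielliptic or primary Kodaira surface. In each case $X_t$ is fibered over a curve $B_t$, and $W_t=H^1(B_t,\bC)$. Thus $W_t$ is a rational subspace which varies continuously with $t$. It is locally constant, and defines a variation of Hodge structure of weight one.

This variation is polarized. In rank two this is automatic. In the ruled case, the cup product on $H^1(X_t,\bZ)$ equals the intersection form of $B_t$ times the nonzero class of a fiber of the ruling, and this gives a flat polarization.

Let $\mathcal W\subset\cH^1$ be its canonical extension. The polarization gives $(\mathcal W/\mathcal F)^\vee\simeq\mathcal F$, and so we have an exact sequence
\[
0\to(\cH^1/\mathcal W)^\vee\to R^1f_*\omega_{X/Y}\to\mathcal F\to0 .
\]
The first term has rank at most one by \ref{surf}(b). It has degree zero, since it carries a logarithmic connection with nilpotent residues. The last term is nef by \ref{vhs}. Hence the middle term is nef.\qedhere
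\end{step}
\end{proof}

\section{Examples}\label{examples}

The first two examples use twistor families, whose failure of semipositivity is classical.

\begin{ex}[K3 surfaces and tori]\label{twistor}
Let $p\colon T\to\bP^1$ be the twistor family of a K3 surface or of a flat two-dimensional complex torus \cite{HKLR}. Then $\omega_T\simeq p^*\cO(-4)$, and
\[
H^1(\bP^1,\cO(1)\otimes p_*\omega_T)=H^1(\bP^1,\cO(-3))\ne0 .
\]
So both kinds of exception in Theorem \ref{van} occur.
\end{ex}

\begin{ex}[Fourfolds]
Let $\sigma\colon S\to\bC^2$ be the blow-up of the origin, with projection $S\to\bP^1$. Put $X=T\times_{\bP^1}S$, with $T$ as in Example \ref{twistor}, and let $g\colon X\to S$ be the projection. Then $g_*\omega_X$ is the pull-back of $\cO(-3)$. Hence $R^1\sigma_*(g_*\omega_X)$ is nonzero and supported at the origin. By the Leray spectral sequence it is a subsheaf of $R^1(\sigma\circ g)_*\omega_X$, which therefore has torsion.
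\end{ex}

\begin{ex}[Reducible threefolds]
For $a,b$ in the upper half plane, consider the Hopf surface
\[
S(a,b)=(\bC^2\setminus\{0\})/\langle(e^{2\pi ia},e^{2\pi ib})\rangle .
\]
The axes give two disjoint curves $E_a=\bC/(\bZ+a\bZ)$ and $E_b$ on it. We have $H^2(S(a,b),\cO)=0$, and $H^1(S(a,b),\cO)$ is spanned by the generator of $H^1(S(a,b),\bZ)$.

Glue $S_1=S(a,b)$ to $S_2=S(-1/a,-1/b)$ along both curves, by $z\mapsto z/a$ and $z\mapsto z/b$. Fix $a$ and let $b$ vary in a disc centered at $a$. We obtain a simple normal crossing threefold $X$ with a proper morphism $f$ to this disc. All strata of $X$ dominate the disc.

Let $\gamma_i$ be the standard generator of $H^1(S_i,\bZ)$. On the lattice basis $(1,a)$ of $E_a$, the classes $\gamma_1$ and $\gamma_2$ take the values $(0,1)$ and $(-1,0)$. Thus $[dz]=a\gamma_1-\gamma_2$, and $\gamma_2=a\gamma_1$ in $H^1(\cO_{E_a})$. Likewise $\gamma_2=b\gamma_1$ in $H^1(\cO_{E_b})$. The Mayer--Vietoris sequence gives
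\[
H^2(X_b,\cO_{X_b})\simeq\operatorname{Coker}\begin{pmatrix}1&a\\1&b\end{pmatrix}.
\]
So $h^0(\omega_{X_b})$ is $1$ for $b=a$ and $0$ otherwise. Hence $R^1f_*\omega_X$ has torsion at $b=a$, and the strict support condition fails.
\end{ex}

\end{document}
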